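\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title[Discrete uniformization of decorated PE metrics]{\bf The exact range of discrete uniformization for decorated piecewise Euclidean metrics}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study decorated piecewise Euclidean metrics whose angle defects are proportional to the areas of the dual cells. Xu and Zheng found such a metric in every discrete conformal class when the Euler number is non-positive and all radii are positive. We show that existence holds, for arbitrary non-negative radii, on every closed surface except the sphere. On the sphere it fails for every number of vertices, as soon as one radius is positive. It is restored if the boundary geodesics of the associated hyperbolic surface are shorter than $4\operatorname{arsinh}(\pi/2)$, and this constant is optimal. We also prove the non-uniqueness conjectured by Xu and Zheng.
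\end{abstract}

\maketitle

\section{Introduction}

Decorated piecewise Euclidean metrics and their discrete conformal theory are due to Bobenko-Lutz \cite{BL}. Let $S$ be a connected closed surface, orientable or not, and let $V\subset S$ be a finite non-empty set with $|V|>\chi(S)$. A decorated piecewise Euclidean (PE) metric $(dist_S,r)$ on the marked surface $(S,V)$ consists of a flat cone metric, smooth outside $V$, and a radius $r_i\geq0$ for each $i\in V$. The closed disks of radius $r_i$ about the vertices are always assumed to be embedded and pairwise disjoint. We write $V_+=\{i\in V\mid r_i>0\}$. The cone angle at $i$ is $\theta_i$, the angle defect is $W_i=2\pi-\theta_i$, and the total area is $A$.

Each triangle $T=\{ijk\}$ of a weighted Delaunay triangulation has a face-circle, which is orthogonal to its three vertex-circles. Let $c_T$ and $\rho_T$ be its center and radius. Let $h_e^T$ be the distance from $c_T$ to the line of an edge $e$ of $T$, counted positively on the side of $T$. The weighted Delaunay condition says that $l_e^*:=h_e^T+h_e^{T'}\geq 0$, where $T,T'$ are the triangles on the two sides of $e$. With $l_e$ the length of $e$, put
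\[
A_i^T=\tfrac12l_{ij}h_{ij}^T+\tfrac12l_{ik}h_{ik}^T,\qquad A_i=\sum A_i^T,
\]
where the sum runs over all corners at $i$.

\begin{definition}[\cite{XZ}, Definition 1.1]
The discrete Gaussian curvature at $i\in V$ is $K_i=W_i/A_i$.
\end{definition}

Since $\sum A_i=2A$ and $\sum W_i=2\pi\chi(S)$, the curvature $K$ is constant if and only if
\begin{equation}\label{Eq: constant}
W_i=\pi\chi(S)\,A_i/A\qquad\text{for all } i\in V.
\end{equation}
The discrete Yamabe problem is to solve (\ref{Eq: constant}) in a given discrete conformal class. Kou\v{r}imsk\'a \cite{K} solved it on oriented surfaces when $V_+=\emptyset$. Xu-Zheng \cite[Theorem 1.5]{XZ} solved it when $V_+=V$ and $\chi(S)\leq0$, and left the case $\chi(S)>0$ open. Our first theorem determines exactly when every class contains a solution.

\begin{theorem}\label{Thm: main}
Let $(S,V)$ be a marked surface.
\begin{description}
\item[(1)] If $\chi(S)\leq1$ or $V_+=\emptyset$, then every decorated PE metric on $(S,V)$ is discrete conformal to one with constant discrete Gaussian curvature.
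\item[(2)] If $S$ is the sphere, then for every non-empty subset $U\subseteq V$ there is a decorated PE metric with $V_+=U$ whose discrete conformal class contains no metric with constant discrete Gaussian curvature.
\end{description}
\end{theorem}

On the sphere the answer therefore depends on the class. A class is encoded by a hyperbolic surface $\Sigma$, which has a boundary geodesic $\gamma_i$ for each $i\in V_+$ and a cusp for each other vertex. Let $\ell_i$ be the length of $\gamma_i$, with $\ell_i=0$ at a cusp. Set
\[
\ell_*=4\operatorname{arsinh}(\pi/2)=4.93\ldots
\]

\begin{theorem}\label{Thm: sphere}
A discrete conformal class on a marked sphere with $\max_i\ell_i<\ell_*$ contains a metric with constant discrete Gaussian curvature. This statement becomes false if $\ell_*$ is replaced by any larger number, even among classes with $V_+=V$.
\end{theorem}

Kou\v{r}imsk\'a's theorem for the sphere is the case $\max_i\ell_i=0$. The optimality comes from spheres with three vertices, for which Proposition \ref{Prop: three} gives a necessary and sufficient condition when $\ell_2=\ell_3$. We do not characterize all solvable classes on the sphere.

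Xu-Zheng \cite[Remark 1.6]{XZ} conjectured that their solutions are not unique. Uniqueness up to scaling does hold if $\chi(S)=0$, by \cite{BL}, and trivially if $|V|=1$. The conjecture is true in all remaining cases.

\begin{theorem}\label{Thm: nonunique}
Suppose $\chi(S)<0$ and $|V|\geq2$. For every $U\subseteq V$ there is a discrete conformal class with $V_+=U$ containing two metrics with constant discrete Gaussian curvature which do not differ by a scaling.
\end{theorem}

\begin{remark}
For the angle defect $W$, the uniformization theorems of Gu-Luo-Sun-Wu \cite{GLSW}, Springborn \cite{Sp} and Bobenko-Lutz \cite{BL} have no exceptional surface. The curvature $W_i/r_i^2$ is treated in \cite{XZ2}. Kou\v{r}imsk\'a \cite{K} gave numerical examples of non-uniqueness for $K$ with $V_+=\emptyset$, in genus zero with four vertices and in genus two with two vertices. For the projective plane with $V_+=V$, Theorem \ref{Thm: main} (1) could also be deduced from the asymptotic formulas in \cite[Section 3]{XZ}. The main work of the present paper concerns the sphere.
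\end{remark}

We use the variational principle of \cite{K,XZ}, rewritten in terms of the support function of an Epstein-Penner convex hull \cite{EP,Lutz,BL}. The resulting formulas are analogues of Fillastre's area formula for Fuchsian convex bodies \cite{F} and of the functionals of Oliker \cite{O} and Bertrand \cite{Be} for Alexandrov's curvature problem. As in the smooth Yamabe problem \cite{Au,Sc}, loss of compactness is excluded by the sign of a lower order term.

Section \ref{Sec: pre} sets up the support function and the energy. Section \ref{Sec: existence} contains the existence proofs, and Section \ref{Sec: nonexistence} contains the counterexamples on the sphere. Theorem \ref{Thm: nonunique} is proved in Section \ref{Sec: nonunique}.

\section{Preliminaries on decorated PE surfaces}\label{Sec: pre}

\subsection{Discrete conformal classes and convex hulls}
Triangulations may have loops and multiple edges. On a fixed triangulation, a discrete conformal factor $u\in\mathbb R^V$ acts by
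\begin{equation}\label{Eq: DCE}
\widetilde r_i=e^{u_i}r_i,\qquad
\widetilde l_{ij}^{\,2}-\widetilde r_i^{\,2}-\widetilde r_j^{\,2}=e^{u_i+u_j}(l_{ij}^2-r_i^2-r_j^2).
\end{equation}
Discrete conformal equivalence is generated by two moves. One is (\ref{Eq: DCE}), on a triangulation that is weighted Delaunay before and after the change. The other is a change of the weighted Delaunay triangulation of a fixed metric.

Equip $\mathbb R^{2,1}$ with $\langle x,y\rangle=x_1y_1+x_2y_2-x_3y_3$, and let $\mathbb H^2$ be the upper sheet of $\langle x,x\rangle=-1$. A decorated triangle $T$ with vertices $p_i\in\mathbb R^2$ lifts isometrically to the triangle with \emph{vertex vectors} $P_i=(p_i-c_T,\rho_T)$. Its unit normal is $x_T=(0,0,1)\in\mathbb H^2$, and
\[
\langle P_i,P_i\rangle=r_i^2,\qquad -\langle x_T,P_i\rangle=\rho_T.
\]
Radial projection identifies the disk bounded by the face-circle with the Klein model of $\mathbb H^2$. In particular,
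\begin{equation}\label{Eq: Klein}
h_e^T/\rho_T=\tanh(\text{signed distance from $x_T$ to the hyperbolic line of $e$}).
\end{equation}
Truncate the projected triangle along the lines $\gamma_{P_i}=P_i^\perp\cap\mathbb H^2$ with $r_i>0$. Gluing these pieces along a weighted Delaunay triangulation gives $\Sigma$, the convex core of the fundamental discrete conformal invariant of \cite{BL}. Developing the lifted triangles gives the universal cover $\widetilde\Sigma\subseteq\mathbb H^2$ and an equivariant family of vertex vectors. We use the following facts.

\begin{theorem}[\cite{BL}, Section 4; \cite{Lutz}]\label{Thm: BL}
\
\begin{description}
\item[(1)] Discrete conformal classes correspond, via $\Sigma$, to the finite area hyperbolic structures on $S\setminus V$ with a cusp or a boundary geodesic at each vertex.
\item[(2)] Each class is parameterized by $u\in\mathbb R^V$, where $u$ multiplies the vertex vectors over $i$ by $e^{u_i}$. Only finitely many weighted Delaunay triangulations occur, each for a closed set of factors $u$.
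\item[(3)] The lifted weighted Delaunay triangles $T$ lie on the boundary of the convex hull of the vertex vectors: $-\langle x_T,P\rangle\geq\rho_T$ for every vertex vector $P$.
\end{description}
\end{theorem}

These results are stated there for orientable surfaces. For non-orientable $S$, apply them to invariant factors on the orientation cover. The weighted Delaunay tessellation is unique, hence invariant. The deck involution has no fixed point, so it preserves no face, and the tessellation descends to $S$.

\subsection{The support function}
For a vertex vector $P$, put $\varphi_P(x)=-\langle x,P\rangle$. If $P$ lies over $i\in V_+$, then $\varphi_P=r_i\sinh \operatorname{dist}(\cdot,\gamma_P)$ on $\widetilde\Sigma$. Otherwise $\log\varphi_P$ is a Busemann function. In both cases
\[
\nabla^2\varphi_P=\varphi_P\,g_{\mathbb H^2},\qquad |\nabla\varphi_P|^2=\varphi_P^2+r_i^2 .
\]
The support function $\varphi=\min_P\varphi_P$ descends to $\Sigma$. Let $\Omega_P=\{x\in\widetilde\Sigma\mid\varphi(x)=\varphi_P(x)\}$, and let $\Omega_i$ be its image in $\Sigma$. If $\varphi_i$ is the minimum of the $\varphi_P$ over the lifts of $i$ at $u=0$, then
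\[
\varphi=\min_{i\in V}e^{u_i}\varphi_i .
\]
From now on, $r_i,\theta_i,A_i,A$ refer to the metric with factor $u$. Put $Q_e=\frac12l_el_e^*\geq0$. Then $A=\sum_eQ_e$, and $A_i$ is the sum of the $Q_e$ over the edges at $i$, with loops counted twice.

\begin{lemma}\label{Lem: cells}
The hyperbolic area of $\Omega_i$ is $\theta_i$. Moreover,
\begin{equation}\label{Eq: area}
A=\frac32\int_\Sigma\varphi^2+\frac12\sum_{i\in V}\theta_ir_i^2,
\end{equation}
and, with loops counted once,
\begin{equation}\label{Eq: disk}
A_i\geq\sum_{e\ni i}Q_e>\tfrac12\theta_ir_i^2 .
\end{equation}
\end{lemma}
\begin{proof}
The set $\Omega_P$ is convex and invariant under the stabilizer of $P$. It contains a collar of $\gamma_P$, or a horodisk at $P$. Let $e=PP'$ be an edge between triangles $T$ and $T'$. By Theorem \ref{Thm: BL} (3), the segment $e^*=[x_T,x_{T'}]$ lies in $\Omega_P\cap\Omega_{P'}$. These segments form a periodic polygonal line, which is therefore the boundary of $\Omega_P$ apart from $\gamma_P$.

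Identify the tangent plane at $x_T$ with the plane of $T$, so that $\nabla\varphi_{P_i}=c_T-p_i$. Then $e^*$, if it is not a point, leaves $x_T$ along the outer normal of $e$. Thus $T$ contributes its angle at $i$ to the exterior angle of $\Omega_P$ at $x_T$. The Gauss-Bonnet formula gives $|\Omega_i|=\theta_i$.

Along $e^*$ we have $\varphi''=\varphi$, and $\varphi'$ runs from $-h_e^T$ to $h_e^{T'}$. Hence $\int_{e^*}\varphi=l_e^*$. The outer unit normal of $\Omega_P$ on $e^*$ is $(P'-P)/l_e$. For $e=\{ij\}$, the normal derivative of $\varphi_P$ is thus the constant $d_{ij}=(l_e^2+r_i^2-r_j^2)/(2l_e)$. Note that $d_{ij}>0$ and $d_{ij}+d_{ji}=l_e$. Since $\varphi_P$ vanishes on $\gamma_P$, or decays in the cusp, Green's formula gives
\[
\sum d_{ij}\,l_{ij}^*=\int_{\Omega_i}\big(|\nabla\varphi|^2+2\varphi^2\big)=3\int_{\Omega_i}\varphi^2+\theta_ir_i^2,
\]
where the sum is over the ends of edges at $i$. This implies (\ref{Eq: disk}). Summing over $i$ gives (\ref{Eq: area}).
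\end{proof}

Let $O$ be a vertex vector over $o\in V_+$. We use Fermi coordinates $(\sigma,d)$ along $\gamma_O$:
\begin{equation}\label{Eq: Fermi}
O=(0,-r_o,0),\qquad x=(\cosh d\sinh\sigma,\ \sinh d,\ \cosh d\cosh\sigma).
\end{equation}
Every other vertex vector has the form
\begin{equation}\label{Eq: P}
P=t_P(\sinh\sigma_P,\ \cosh\eta_P,\ \cosh\sigma_P),\qquad t_P>0,\ \eta_P\geq0,
\end{equation}
and its radius is $t_P\sinh\eta_P$. For an edge $PP'$ between two such vectors, the separation of the two circles reads $|\sigma_P-\sigma_{P'}|>\eta_P+\eta_{P'}$.

\begin{lemma}\label{Lem: Fermi}
We have $\Omega_O=\{0\leq\tanh d\leq\tau(\sigma)\}$, where $\log\tau$ is $1$-Lipschitz, and $\theta_o=\int_0^{\ell_o}\tau(1-\tau^2)^{-1/2}d\sigma$. If $\ell_o\geq2\log2$, then
\begin{equation}\label{Eq: upper}
\varphi\leq\theta_or_o\cosh d\qquad\text{on }\widetilde\Sigma.
\end{equation}
\end{lemma}
\begin{proof}
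We have $\varphi_O/\cosh d=r_o\tanh d$ and
\[
\varphi_P/\cosh d=t_P\cosh(\sigma-\sigma_P)-t_P\cosh\eta_P\tanh d.
\]
So the first claim holds with $\tau=\min_{P\neq O}t_P\cosh(\sigma-\sigma_P)/(r_o+t_P\cosh\eta_P)$. The formula for $\theta_o$ is the area of $\Omega_o$. For fixed $\sigma$, the function $\varphi_O/\cosh d$ increases with $d$ and all $\varphi_P/\cosh d$ decrease. Hence $\varphi\leq r_o\tau(\sigma)\cosh d$. Finally, $\theta_o\geq\tau(\sigma)\int_{-\ell_o/2}^{\ell_o/2}e^{-|s|}ds\geq\tau(\sigma)$.
\end{proof}

\subsection{The energy function}
The functions $\log\varphi_i$ are integrable on $\Sigma$. Define
\[
\mathcal F(u)=2\pi\sum_{i\in V}u_i-\int_\Sigma\log\varphi-\pi\chi(S)\log A .
\]
The function $A$ is $C^1$ with $\partial A/\partial u_i=A_i$; see \cite{G} and \cite[Lemmas 2.8 and 2.10]{XZ}, whose identities extend to zero radii by continuity. By dominated convergence, the derivative of $\int\log\varphi$ in $u_i$ is $|\Omega_i|=\theta_i$. Therefore
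\begin{equation}\label{Eq: gradient}
\partial_i\mathcal F=W_i-\pi\chi(S)A_i/A,\qquad \sum_{i\in V}\partial_i\mathcal F=0.
\end{equation}
So $\mathcal F$ is invariant under adding constants to $u$, and its critical points are the solutions of (\ref{Eq: constant}).

\begin{lemma}\label{Lem: growth}
Put $\omega_i=1$ for $i\in V_+$ and $\omega_i=\frac12$ otherwise. There is a constant $C$ such that, whenever $\min_iu_i=0$,
\[
\mathcal F(u)\geq2\pi\sum_{i\in V}u_i-\pi\max\{\chi(S),0\}\max_{i\in V}\omega_iu_i-C .
\]
\end{lemma}
\begin{proof}
Let $u_j=0$. Then $\min_i\varphi_i\leq\varphi\leq\varphi_j$. So $\int\log\varphi\leq C$, and $A\geq1/C$ by (\ref{Eq: area}). It remains to show that $A\leq C\sum_ie^{\omega_iu_i}$.

Outside fixed cusp neighborhoods, $\varphi\leq\varphi_j$ is bounded. In a cusp $i$, let $Y\geq 1$ be the height in the upper half-plane. There $\varphi\leq C\min\{Y,e^{u_i}/Y\}$, so this cusp contributes at most $Ce^{u_i/2}$ to $\int\varphi^2$.

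For $i\in V_+$, the quotient $\varphi_j/\varphi_i$ is bounded outside a collar of $\gamma_i$, and it is at most $C/\operatorname{dist}(\cdot,\gamma_i)$ inside. As $\Omega_i\subseteq\{\varphi_j/\varphi_i\geq e^{u_i}\}$, we get $\theta_i\leq Ce^{-u_i}$ and $\theta_ir_i^2\leq Ce^{u_i}$. Now apply (\ref{Eq: area}).
\end{proof}

\section{Existence of metrics with constant curvature}\label{Sec: existence}

\subsection{Proof of Theorem \ref{Thm: main} (1)}
If $\chi(S)\leq1$ or $V_+=\emptyset$, Lemma \ref{Lem: growth} gives $\mathcal F(u)\geq\pi\sum u_i-C$ on $\{\min u_i=0\}$. Hence $\mathcal F$ attains its minimum on $\mathbb R^V$, and a minimum point solves (\ref{Eq: constant}). \qed

\subsection{An inequality for limiting triangles}
On the sphere, Lemma \ref{Lem: growth} allows one radius to tend to infinity at bounded energy. The next lemma concerns the limits of the triangles at that vertex.

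\begin{lemma}\label{Lem: triangle}
Let $\rho>0$, $\eta,\eta'\geq0$ and $\xi,\xi'\in\mathbb R$, with $s:=\xi+\xi'>\eta+\eta'$. Put
\begin{equation}\label{Eq: points}
p=\frac{\rho}{\cosh\xi}(-\sinh\xi,\cosh\eta),\qquad p'=\frac{\rho}{\cosh\xi'}(\sinh\xi',\cosh\eta'),
\end{equation}
and $w=\rho(\tanh\xi+\tanh\xi')$, $l=|p-p'|$, $q=\frac12\det(p',p)$. Then
\begin{description}
\item[(1)] $w^2\leq4q\sinh\frac s2$;
\item[(2)] $\big(\frac{w+l}2\big)^2\leq4q\sinh\frac s2$, provided that $\cosh\frac s2\leq2$.
\end{description}
\end{lemma}
\begin{proof}
Assume $\rho=1$. Put $m=\sinh\frac s2$, $\kappa=\cosh\frac s2$ and $\Pi=\cosh\xi\cosh\xi'\geq\kappa^2$. Define $\nu,\nu'$ by
\begin{align*}
2m\nu&=\cosh\eta'\sinh\xi+\cosh\eta\sinh\xi',\\
2m\nu'&=\cosh\eta'\cosh\xi-\cosh\eta\cosh\xi'.
\end{align*}
Then
\[
q=\frac{m\nu}\Pi,\qquad w=\frac{2m\kappa}\Pi,\qquad l=\frac{2m}\Pi\sqrt{\kappa^2+\nu'^2}.
\]
We claim that
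\begin{equation}\label{Eq: nu}
\sqrt{1+\nu'^2}\leq\nu\leq\kappa\Pi .
\end{equation}
This is a convex condition on the point $(\cosh\eta,\cosh\eta')$. That point lies in the triangle with vertices $(1,1)$, $(1,\cosh s)$ and $(\cosh s,1)$. At these vertices, $(\nu,\nu')$ equals
\[
\big(\cosh\tfrac{\xi-\xi'}2,\sinh\tfrac{\xi-\xi'}2\big),\qquad\kappa(\cosh\xi,\sinh\xi),\qquad\kappa(\cosh\xi',-\sinh\xi'),
\]
and (\ref{Eq: nu}) holds in each case. This proves the claim.

Part (1) is the inequality $\kappa^2\leq\Pi\nu$, which is now clear. By (\ref{Eq: nu}), we have $\kappa^2+\nu'^2\leq\kappa^2+\nu^2-1\leq(\kappa+\nu-1)^2$. So (2) follows from
\[
(2\kappa+\nu-1)^2\leq4\Pi\nu .
\]
By convexity in $\nu$, it suffices to check this at $\nu=1$ and $\nu=\kappa\Pi$. The first case is $\kappa^2\leq\Pi$. The second is $(2\kappa-1)/\Pi\leq1-(\sqrt\kappa-1)^2$. Its left side is at most $1-(\kappa-1)^2/\kappa^2$, so it holds whenever $\kappa\leq\sqrt\kappa+1$. This includes $\kappa\leq2$.
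\end{proof}

\subsection{Proof of the existence part of Theorem \ref{Thm: sphere}}
For $R\in\mathbb N$, let $u^R$ minimize $\mathcal F$ on $[0,R]^V$, normalized by $\min_iu_i^R=0$. If $(u^R)$ has a convergent subsequence, its limit minimizes $\mathcal F$ on $\mathbb R^V$ and we are done. Assume that it has none.

We have $\mathcal F(u^R)\leq\mathcal F(0)$. By Lemma \ref{Lem: growth}, after passing to a subsequence, there is $o\in V_+$ with $r:=r_o\to\infty$, while $u_j^R$ converges for all $j\neq o$. We may also assume that the weighted Delaunay triangulation is fixed. By minimality and (\ref{Eq: gradient}),
\begin{equation}\label{Eq: signs}
\partial_j\mathcal F(u^R)\geq0\quad(j\neq o),\qquad\partial_o\mathcal F(u^R)=-\sum_{j\neq o}\partial_j\mathcal F(u^R)\leq0 .
\end{equation}

\noindent\textbf{Step 1: the limit.}
As in the proof of Lemma \ref{Lem: growth}, the cell $\Omega_o$ shrinks to $\gamma_o$. So the cells of distinct lifts of $o$ are disjoint, and there is no loop at $o$. Each lifted triangle $T$ thus has two vertices $P,P'$ not over $o$. The function $\varphi\leq C\min_{j\neq o}\varphi_j$ is uniformly bounded, and some positive combination of $\lim P$ and $\lim P'$ is future timelike. Since $\varphi_P(x_T)=\varphi_{P'}(x_T)=\varphi(x_T)$, we may assume that $x_T$ converges in $\mathbb H^2$ and that $\rho_T$ has a positive limit. In particular, the triangles not containing $o$ converge to non-degenerate Euclidean triangles.

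Let $T=OPP'$ be a triangle at $o$. In the notation (\ref{Eq: P}), let $s_T=\sigma_{P'}-\sigma_P>0$, so that $\sum_{T\ni o}s_T=\ell_o$. The limit of $x_T$ is a point $(\sigma,0)$ of $\gamma_O$. Use the orthonormal Fermi frame at $x_T$ as coordinates in the plane of $T$, with origin $c_T$. Then $o$ has position $(0,-r+O(1))$. The other two vertices converge to the points (\ref{Eq: points}) with $\xi=\sigma-\sigma_P$ and $\xi'=\sigma_{P'}-\sigma$. Let $w_T,l_T,q_T$ be the corresponding quantities of Lemma \ref{Lem: triangle}. If $\theta_o^T$ is the angle of $T$ at $o$ and $|T|$ is its area, then
\[
r\theta_o^T\to w_T,\qquad|T|/r\to w_T/2,\qquad|T|-A_o^T\to q_T .
\]
Put $L=\sum_{T\ni o}w_T>0$ and $B=\lim(A-A_o)\geq\sum_{T\ni o}q_T$. Then
\[
r\,\partial_o\mathcal F=2\pi r\,\frac{A-A_o}A-r\theta_o\longrightarrow\frac{4\pi B}L-L .
\]
By (\ref{Eq: signs}), we conclude that $\nabla\mathcal F(u^R)\to0$ and
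\begin{equation}\label{Eq: mass}
4\pi B\leq L^2 .
\end{equation}

\noindent\textbf{Step 2: a polygon inequality.}
We claim that each triangle $T_1$ at $o$ satisfies
\begin{equation}\label{Eq: polygon}
l_{T_1}\leq\sum_{T\ni o,\ T\neq T_1}l_T .
\end{equation}
This is clear if the edge of $T_1$ opposite to $o$ belongs to a second triangle at $o$. Otherwise this edge bounds a component $G$ of the complement of the closed star of $o$. The star is connected and $S$ is the sphere, so $G$ is simply connected. A vertex $j$ in $G$ is not adjacent to $o$. Hence $A_j/A\to0$, and $\partial_j\mathcal F\to0$ gives $W_j\to0$. The limit metric on $G$ is therefore flat, and it develops into the plane. The developed boundary edge vectors of $G$ sum to zero, and these edges are opposite to $o$ in distinct triangles. This proves (\ref{Eq: polygon}).

\noindent\textbf{Step 3: the contradiction.}
We show that
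\begin{equation}\label{Eq: positive}
L^2\leq8B\sinh(\ell_o/4).
\end{equation}
Since $\sinh(\ell_o/4)<\pi/2$, this contradicts (\ref{Eq: mass}).

If all $s_T\leq\ell_o/2$, then $\sum\sinh(s_T/2)\leq2\sinh(\ell_o/4)$ by convexity. In this case (\ref{Eq: positive}) follows from Lemma \ref{Lem: triangle} (1) and the Cauchy-Schwarz inequality.

Suppose instead that $s_{T_1}>\ell_o/2$. Put
\[
m_1=\sinh\frac{s_{T_1}}2,\qquad m_2=\sinh\frac{\ell_o-s_{T_1}}2,\qquad z=\sum_{T\ni o,\ T\neq T_1}\frac{w_T+l_T}2 .
\]
From $l_T\geq w_T$ and (\ref{Eq: polygon}) we get $m_1>m_2>0$, $w_{T_1}+z\geq L$ and $z\geq L/2$. For $T\neq T_1$ we have $\cosh(s_T/2)<\sqrt{1+\pi^2/4}<2$, so Lemma \ref{Lem: triangle} (2) applies. Also $\sum_{T\neq T_1}\sinh(s_T/2)\leq m_2$. Hence
\[
4B\geq\frac{w_{T_1}^2}{m_1}+\frac{z^2}{m_2}
=\frac{w_{T_1}^2+z^2}{m_1}+z^2\Big(\frac1{m_2}-\frac1{m_1}\Big)
\geq\frac{L^2}4\Big(\frac1{m_1}+\frac1{m_2}\Big).
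\]
The convexity of $1/\sinh$ now gives (\ref{Eq: positive}). \qed

\section{Non-existence on the sphere}\label{Sec: nonexistence}

In this section $S$ is the sphere and $n=|V|\geq3$. Equation (\ref{Eq: constant}) becomes
\begin{equation}\label{Eq: sphere}
A-A_i=\frac{\theta_i}{2\pi}A\qquad\text{for all }i\in V.
\end{equation}
In particular, every solution has $\theta_i<2\pi$ and $A_i<A$.

\subsection{Reduction of Theorem \ref{Thm: main} (2) to Theorem \ref{Thm: key}}

\begin{theorem}\label{Thm: key}
For each $n\geq3$ there is $\varepsilon_n>0$ with the following property. Let $o\in V_+$, and suppose that for every $k\neq o$
\begin{description}
\item[(i)] $\ell_k<\varepsilon_n$;
\item[(ii)] there is a simple geodesic arc $\beta_k\subset\Sigma$ of length less than $\varepsilon_n$, orthogonal to $\gamma_o$ at both ends, which cuts off an annulus $M_k$ around $k$.
\end{description}
Then the class of $\Sigma$ contains no solution of (\ref{Eq: sphere}).
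\end{theorem}

The annulus $M_k$ has area $\pi$. It consists of two congruent right-angled pentagons, in which one side is an ideal point if $\ell_k=0$. Let $\lambda\in(0,\infty]$ be the length of their common side joining $\gamma_o$ to $k$, and let $a$ be the length of their sides on $\gamma_o$. The pentagon formula \cite[Chapter 2]{Bu} gives
\begin{equation}\label{Eq: pentagon}
\sinh\frac{\ell_k}2=\frac{\cosh(|\beta_k|/2)}{\sinh\lambda},\qquad\sinh\frac{|\beta_k|}2=\frac{\cosh(\ell_k/2)}{\sinh a}.
\end{equation}

Theorem \ref{Thm: main} (2) follows from Theorem \ref{Thm: key} and the next example.

\begin{example}
Take $2n-4$ equilateral triangles of side $2+\varepsilon$. Glue $n-3$ of them into a polygon with $n-1$ sides. Fold each of the other $n-1$ into a cone by identifying two of its sides, and attach one cone to each side of the polygon. For $n=3$, glue the two cones to each other. The result is a sphere whose vertices are the $n-1$ apexes and one further point $o$. Label them so that $o\in U$. Put $r_o=1$, $r_k=\varepsilon$ for $k\in U\setminus\{o\}$, and $r_k=0$ otherwise.

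For small $\varepsilon$, every $c_T$ lies inside $T$, so the triangulation is weighted Delaunay. The hyperbolic length of an edge between vertices of positive radius has hyperbolic cosine $(l_{ij}^2-r_i^2-r_j^2)/(2r_ir_j)$. Thus, as $\varepsilon\to0$, the bases of the cones give arcs $\beta_k$ with $|\beta_k|\to0$. For $k\in U\setminus\{o\}$ we have $\lambda\to\infty$, and so $\ell_k\to0$ by (\ref{Eq: pentagon}).
\end{example}

\subsection{Proof of Theorem \ref{Thm: key}}
We first show that, in a solution, the other vertices cannot all be close to one circle.

\begin{lemma}\label{Lem: far}
There is $c_n>0$ such that, for every solution of (\ref{Eq: sphere}) with $n$ vertices and every $o\in V_+$, some $k\neq o$ satisfies $dist_S(o,k)-r_o\geq c_n\theta_or_o$.
\end{lemma}
\begin{proof}
Let $D$ be the disk of radius $r_o$ about $o$. Its area is $|D|=\frac12\theta_or_o^2$. By (\ref{Eq: disk}) and (\ref{Eq: sphere}),
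\begin{equation}\label{Eq: reverse}
4\pi(A-|D|)>4\pi(A-A_o)=2\theta_oA>2\theta_o|D|=(\theta_or_o)^2 .
\end{equation}
Choose shortest paths from $o$ to the other vertices. All cone angles are less than $2\pi$, so these paths meet only at $o$. Their parts outside $D$ have lengths $\delta_k=dist_S(o,k)-r_o$. Cutting $S\setminus D$ along them gives a flat disk. Its developed boundary is a closed plane curve of signed area $A-|D|$. This curve consists of $2(n-1)$ segments and of $n-1$ concave circular arcs of total length $\theta_or_o$.

Replacing the arcs by their chords shortens the curve and increases the signed area. We obtain a closed polygon with $3(n-1)$ sides, perimeter at most $\theta_or_o+2\sum\delta_k$, and signed area at least $A-|D|$. The isoperimetric inequality holds for signed area and is strict for polygons. By compactness of the set of such polygons with perimeter $1$, up to translation, there is $c>0$ depending only on $n$ such that
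\[
\theta_or_o+2\sum_{k\neq o}\delta_k\geq(1+c)\sqrt{4\pi(A-|D|)} .
\]
Together with (\ref{Eq: reverse}), this proves the lemma.
\end{proof}

Suppose that Theorem \ref{Thm: key} is false for some $n$. Then there is a sequence of solutions with $\ell_k\to0$ and $|\beta_k|\to0$ for all $k\neq o$. We suppress the index of the sequence and pass to subsequences freely. Let $k$ be the vertex given by Lemma \ref{Lem: far}. We will contradict (\ref{Eq: sphere}) at $k$.

\noindent\textbf{Step 1: the annulus $M_k$.}
By (\ref{Eq: pentagon}), we have $\lambda\to\infty$ and $\ell_o\geq2a\to\infty$. Lift the side of length $\lambda$ to the ray $\sigma=0$ in the coordinates (\ref{Eq: Fermi}). After scaling the metric, the vertex vector over $k$ at its end is
\[
P_0=(0,1,\tanh\lambda).
\]
Let $F$ be the union of the two pentagons adjacent to this side. It converges to the ideal triangle with vertices
\[
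N_0=(0,1,1),\qquad N_\pm=(\pm1,0,1).
\]
The half-planes $H_\pm=\{\pm\sigma\geq a\}$ are bounded by lines containing lifts of $\beta_k$, and they shrink to the ideal points $N_\pm$. Let $g$ be the generator of the stabilizer of $P_0$ with $gH_-=H_+$. It is the product of the reflections in the two sides of a pentagon that lead to $P_0$. Hence $g$ converges to a parabolic transformation which sends the vector $N_-$ to $N_+$.

The surface $\widetilde\Sigma$ is covered by the sets $g^mF$ and $g^mH_+$, $m\in\mathbb Z$. Each vertex vector other than $P_0$ and the $g^mO$ lies in some $g^mH_+$, in the sense that its boundary line or ideal point does. As seen from $P_0$, the order is $\ldots,H_-,O,H_+,gO,gH_+,\ldots$

\noindent\textbf{Step 2: the cell of $k$.}
The segment $OP_0$ spans a Lorentzian plane. The cone over this segment meets the lifted triangles in a polygonal path from $O$ to $P_0$. The pieces of this path are spacelike and point to the same side of the light cone. By the reverse triangle inequality, its length is at most the Minkowski length of $O-P_0$. Since $r_k\leq1$,
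\[
dist_S(o,k)\leq\sqrt{r_o^2+2r_o+r_k^2}\leq r_o+1 .
\]
Lemma \ref{Lem: far} gives $\theta_or_o\leq1/c_n$. By (\ref{Eq: upper}), every point of $\Omega_{P_0}$ satisfies $\tanh\lambda\cosh\sigma-\tanh d\leq1/c_n$. So there is a fixed $R$ with
\begin{equation}\label{Eq: strip}
\Omega_{P_0}\subseteq\{|\sigma|\leq R\}.
\end{equation}
As $\Omega_{P_0}$ is $g$-invariant, its distance from every $g^mH_+$ is at least $a-R\to\infty$. Hence $\Omega_k\subseteq M_k\setminus\beta_k$, and there is no loop at $k$. The area of $F\cap\{|\sigma|>R\}$ is bounded below. By Lemma \ref{Lem: cells}, there is a fixed $\delta>0$ with
\begin{equation}\label{Eq: angle}
\theta_k\leq\pi-\delta .
\end{equation}

For a weighted Delaunay triangle $T=P_0PP'$, let $h_T$ be the signed distance from $c_T$ to the edge $PP'$. Let $b_T$ be the barycentric coordinate of $c_T$ at $k$, so that $A_k^T=(1-b_T)|T|$. If $P$ precedes $P'$, then $P'$ comes no later than $gP$, which is also a neighbor of $P_0$. Up to a power of $g$, there are thus two possibilities. Either the hyperbolic line of $PP'$ lies in $H_+$, and we call $T$ \emph{short}; or $P$ lies in $H_-$ and $P'$ lies in $H_+$, and we call $T$ \emph{long}.

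Recall that $x_T\in\Omega_{P_0}$. By (\ref{Eq: Klein}), every short triangle has $h_T/\rho_T\to1$. For a long triangle, the line of $PP'$ converges to $\gamma_O$. By (\ref{Eq: strip}), we again have $h_T/\rho_T\to1$ if $x_T$ leaves every compact set. The next two steps therefore cover all cases.

\noindent\textbf{Step 3: the case that $h_T/\rho_T\to1$ for all $T$ at $k$.}
Put $z_T=\rho_T/\sqrt{\rho_T^2+r_k^2}$. The altitude of $T$ from $k$ is at most $h_T+\sqrt{\rho_T^2+r_k^2}$. Hence
\[
b_T\geq(1-o(1))\,\frac{z_T}{1+z_T}.
\]
If $z_T\to1$, then eventually $b_T>\theta_k/2\pi$ by (\ref{Eq: angle}). If $z_T$ has a limit less than $1$, then $r_k>0$ and $z_T=\tanh\operatorname{dist}(x_T,\gamma_{P_0})$. Lemma \ref{Lem: Fermi}, applied at $k$, gives $\tau\leq e^{\ell_k}z_T$ and so $\theta_k=O(\ell_kz_T)=o(z_T)$. Again $b_T>\theta_k/2\pi$ eventually. Thus
\[
A_k=\sum_{T\ni k}(1-b_T)|T|<\Big(1-\frac{\theta_k}{2\pi}\Big)A,
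\]
which contradicts (\ref{Eq: sphere}).

\noindent\textbf{Step 4: the case of a long triangle $T=P_0P_-P_+$ with $x_T\to x\in\mathbb H^2$.}
Here $\rho_T\to\rho:=-\langle x,N_0\rangle>0$. The directions of $P_\pm$ converge to those of $N_\pm$, and $\varphi_{P_\pm}(x_T)=\rho_T$. Hence $P_\pm\to\mu_\pm N_\pm$ with $\mu_\pm>0$. Theorem \ref{Thm: BL} (3), applied to $gP_-$ and $g^{-1}P_+$, gives $\mu_+=\mu_-=:\mu$. So $x=(0,\sinh d,\cosh d)$ for some $d\geq0$.

The limit of $T$ is an isosceles triangle inscribed in a circle of radius $\rho$. By (\ref{Eq: Klein}), its angle $\vartheta\in(0,\pi/2]$ at $k$ satisfies $\cos\vartheta=\tanh d$. It follows that $A_k^T\to\rho^2\sin\vartheta=\rho^2/\cosh d$.

The other triangles $T'$ at $k$ lift to short triangles whose vertices $P\neq P_0$ lie between $P_+$ and $gP_-$, and hence in $H_+$. For such a vertex,
\[
\varphi_P(x_T)\geq\varphi_{P_+}(x_T),\qquad\varphi_P(x_{T'})\leq\varphi_{P_+}(x_{T'}).
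\]
The direction of $P$ tends to that of $N_+$. By (\ref{Eq: strip}), the points $x_T$ and $x_{T'}$ stay away from $N_+$ in the closed Klein disk. The two inequalities therefore force $P\to\mu N_+$. So the area of $T'$ and its angle at $k$ tend to zero. As $b_{T'}>0$, we obtain
\[
\theta_k\to\vartheta,\qquad\limsup A_k\leq\rho^2/\cosh d .
\]

The radii of all neighbors of $k$ tend to zero, because $N_\pm$ are null vectors. On the other hand, $r_o\sinh d_T\geq\rho_T$, where $d_T\to d$ is the Fermi coordinate of $x_T$. Thus $o$ is eventually not a neighbor of $k$. By (\ref{Eq: disk}) and (\ref{Eq: upper}),
\[
A-A_k\geq\sum_{e\ni o}Q_e>\frac12(\theta_or_o)\,r_o\geq\frac{\rho_T^2}{2\cosh d_T\sinh d_T}.
\]
Equation (\ref{Eq: sphere}) says that $(A-A_k)/A_k=\theta_k/(2\pi-\theta_k)$. In the limit, we find $d>0$ and
\[
\frac{\vartheta}{2\pi-\vartheta}\geq\frac1{2\sinh d}=\frac{\tan\vartheta}2>\frac\vartheta2 .
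\]
This is impossible for $\vartheta\leq\pi/2$. \qed

\subsection{Three vertices and the optimality of $\ell_*$}

\begin{proposition}\label{Prop: three}
Let $V=\{1,2,3\}$, $\ell_1>0$ and $\ell_2=\ell_3$. Let $\lambda$ be the distance from $\gamma_1$ to $\gamma_2$, with $\lambda=\infty$ if $\ell_2=0$. The class contains a metric with constant discrete Gaussian curvature if and only if
\begin{equation}\label{Eq: three}
\sinh(\ell_1/4)\tanh\lambda<\pi/2 .
\end{equation}
\end{proposition}
\begin{proof}
A triangulation of $(S,V)$ is either the double of a triangle $\{123\}$, or it has a vertex $i$ lying on all edges. In the second case $A_i\geq A$, which (\ref{Eq: sphere}) excludes. Consider the first case. Let $\alpha_i$ be the angles of the triangle, let $b_i$ be the barycentric coordinates of $c_T$, and put $l=l_{23}$. Then (\ref{Eq: sphere}) reads $b_i=\alpha_i/\pi$.

We first show that every solution is isosceles. Evaluating the affine function $|\cdot-p_2|^2-|\cdot-p_3|^2$ at $c_T$ gives
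\begin{equation}\label{Eq: affine}
r_2^2-r_3^2=b_1(l_{12}^2-l_{13}^2)+(b_3-b_2)l^2 .
\end{equation}
Suppose that $l_{12}>l_{13}$. Put $\phi=\alpha_1/2$ and $\psi=(\alpha_3-\alpha_2)/2\in(0,\pi/2-\phi)$. By (\ref{Eq: affine}), $r_2>r_3$, so $\lambda<\infty$. Since $l_{1j}^2=r_1^2+r_j^2+2r_1r_j\cosh\lambda$ for $j=2,3$, we have $l_{12}-l_{13}\geq r_2-r_3$. Divide (\ref{Eq: affine}) by $l_{12}-l_{13}$ and use the law of sines. This gives
\[
r_2+r_3\geq\frac{2l}\pi\,f(\psi),\qquad f(\psi)=\frac{\phi\cos\psi}{\sin\phi}+\frac{\psi\cos\phi}{\sin\psi}.
\]
Now $f(\pi/2-\phi)=\pi/2$, and
\[
f'(\psi)\leq-\sin\psi+\frac{\sin\psi-\psi\cos\psi}{\sin^2\psi}=\frac{\cos\psi\,(\sin\psi\cos\psi-\psi)}{\sin^2\psi}<0 .
\]
So $r_2+r_3>l$, contrary to the separation of the circles. Hence $l_{12}=l_{13}$, and $r_2=r_3$ by (\ref{Eq: affine}).

Use the coordinates (\ref{Eq: Fermi}) with $o=1$, and write $r=r_1$. Up to scaling, the other two vertex vectors of such a symmetric triangle are
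\[
\big(\pm\tanh\lambda\sinh(\ell_1/4),\ 1,\ \tanh\lambda\cosh(\ell_1/4)\big).
\]
Thus (\ref{Eq: three}) means $l<\pi$, and $r$ is the only parameter. Let $H$ be the altitude from the vertex $1$. Then $l_{12}^2=r^2+2r+r_2^2$, and
\[
(1-b_1)H^2=r^2+r,\qquad b_1H^2=r-r_0,\qquad\text{where } r_0=l^2/4-r_2^2>0 .
\]
For a solution we have $b_1=2\phi/\pi$, and so $r^2<(1-4\phi/\pi)H^2<H^2\cos^2\phi$. Therefore
\[
1>\frac{b_1H^2}r>\frac{b_1H}{\cos\phi}=\frac{\phi\,l}{\pi\sin\phi}>\frac l\pi .
\]
Conversely, let $l<\pi$. At $r=r_0$ we have $b_1=0<\alpha_1/\pi$. As $r\to\infty$, we have $r(b_1-\alpha_1/\pi)\to1-l/\pi>0$. So $b_1=\alpha_1/\pi$ for some $r$, and by symmetry $b_i=\alpha_i/\pi$ for all $i$. The center $c_T$ then lies inside the triangle. Its double is thus weighted Delaunay and is a solution in the given class.
\end{proof}

For $\ell_2=\ell_3=0$, condition (\ref{Eq: three}) is exactly $\ell_1<\ell_*$. For any fixed $\ell_1>\ell_*$, it also fails when $\ell_2=\ell_3$ is positive and small, since $\lambda\to\infty$ as $\ell_2\to0$. This completes the proof of Theorem \ref{Thm: sphere}.

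\section{The proof of Theorem \ref{Thm: nonunique}}\label{Sec: nonunique}

Since $\chi(S)<0$, there is a two-sided non-separating simple closed curve $\Gamma\subset S\setminus V$. We study the limit of $\mathcal F$ when $\Gamma$ is pinched.

\subsection{The limit energy}
Let $\mathfrak T$ be the Teichm\"uller space of complete finite area hyperbolic metrics on $S\setminus(V\cup\Gamma)$. It is connected. A surface $X\in\mathfrak T$ has a cusp for each $i\in V$ and two more cusps, labelled $+$ and $-$. Let $f_i$ be the signed distance from the horocycle of length $1$ at $i$, negative inside the cusp. Let $a_i^\pm>0$ be the distance between the horocycles of length $1$ at $i$ and at $\pm$. Put
\[
a^\pm(u)=\min_{i\in V}(u_i+a_i^\pm),\qquad\Phi(s,t)=s+t+\log\cosh\frac{s-t}2,
\]
\[
\mathcal F_X(u)=2\pi\sum_{i\in V}u_i-\int_X\Big(\min_i(u_i+f_i)-\min_if_i\Big)+\pi|\chi(S)|\,\Phi\big(a^+(u),a^-(u)\big).
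\]
As $X$ has area $2\pi(|V|-\chi(S))$, this is a function on $\mathbb R^V/\mathbb R\mathbf 1$. It is continuous in $(X,u)$ by bounded convergence. If $\min_i u_i=u_j=0$, the integral is at most $\int_X(f_j-\min_if_i)$. Hence $\mathcal F_X(u)\geq2\pi\sum u_i-C$ for such $u$, locally uniformly in $X$. The set $Z(X)$ of minimum points is therefore non-empty and compact. Define
\[
Z_i(X)=\{u\in Z(X)\mid a^+(u)=u_i+a_i^+\}.
\]

\begin{lemma}\label{Lem: two}
The compact sets $Z_i(X)$, $i\in V$, are pairwise disjoint. For some $X\in\mathfrak T$, two of them are non-empty.
\end{lemma}
\begin{proof}
Let $\mathcal F_{ij}$ be obtained from $\mathcal F_X$ by replacing $a^+(u)$ with $u_i+a_i^+$ and $a^-(u)$ with $u_j+a_j^-$. Both partial derivatives of $\Phi$ are positive, so $\mathcal F_X=\min_{i,j}\mathcal F_{ij}$. Each $\mathcal F_{ij}$ is differentiable, because the level sets of differences of distinct $f_m$ lie in countably many geodesics. Suppose $u\in Z_i(X)\cap Z_{i'}(X)$, and choose $j$ attaining $a^-(u)$. Then $u$ minimizes both $\mathcal F_{ij}$ and $\mathcal F_{i'j}$. Their differentials at $u$ differ by a positive multiple of $du_i-du_{i'}$. Hence $i=i'$.

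The sets $\mathfrak T_i=\{X\mid Z_i(X)\neq\emptyset\}$ cover $\mathfrak T$. They are closed, by continuity and the locally uniform lower bound. Mapping classes which fix $\Gamma$ and its two sides permute $V$ transitively, so all $\mathfrak T_i$ are non-empty. Since $\mathfrak T$ is connected and $|V|\geq2$, two of them meet.
\end{proof}

\subsection{Proof of Theorem \ref{Thm: nonunique}}
Fix $X$ as in Lemma \ref{Lem: two}. Let $\Sigma_\varepsilon$ be obtained by keeping the Fenchel-Nielsen coordinates of $X$, opening the cusps $\pm$ and $i\in U$ to geodesics of length $\varepsilon$, and gluing $+$ to $-$. By Theorem \ref{Thm: BL} (1), it defines a class with $V_+=U$. Choose the reference metric with $r_i=\varepsilon$ for $i\in U$, and with $\varphi_i=1$ on the horocycle of length $1$ for $i\notin U$. Let $\mathcal F_\varepsilon$ be the energy function. In what follows, $u$ ranges over a compact set.

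As $\varepsilon\to0$, the pairs of pants of $\Sigma_\varepsilon$ converge to those of $X$, and $\log\varphi_i\to f_i$ uniformly on compact subsets of $X$. The total areas agree. So by bounded convergence, the first two terms of $\mathcal F_\varepsilon$ converge uniformly to those of $\mathcal F_X$, up to additive constants.

Consider the collar of $\Gamma$ bounded by two curves of length $1$. Its metric is $dv^2+\varepsilon^2\cosh^2v\,dy^2$, where $y\in\mathbb R/\mathbb Z$, $|v|\leq v_0$ and $\varepsilon\cosh v_0=1$. A shortest path from the end $i$ to a point of the collar enters it through one of its two boundary curves. The circle at level $v$ has length $\varepsilon\cosh v\leq1$. Hence, in the collar,
\[
\log\varphi=v_0+\min\{a^+(u)-v,\ a^-(u)+v\}+O(\varepsilon\cosh v)+o(1).
\]
Outside the collar $\varphi$ is uniformly bounded, whereas $\varepsilon e^{2v_0}\to\infty$. By (\ref{Eq: area}) and dominated convergence,
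\[
\frac A{\varepsilon e^{2v_0}}\longrightarrow\frac32\int_{\mathbb R}e^{2\min\{a^+-v,\;a^-+v\}}\cosh v\,dv=2e^{\Phi(a^+,a^-)},
\]
uniformly in $u$. Thus, up to additive constants, $\mathcal F_\varepsilon\to\mathcal F_X$ locally uniformly on $\mathbb R^V/\mathbb R\mathbf 1$.

Choose disjoint compact neighborhoods of two non-empty sets $Z_i(X)$ and $Z_{i'}(X)$ whose boundaries avoid $Z(X)$. For small $\varepsilon$, the minimum of $\mathcal F_\varepsilon$ over each neighborhood is attained in its interior. By (\ref{Eq: gradient}), this gives two solutions of (\ref{Eq: constant}) that are distinct in $\mathbb R^V/\mathbb R\mathbf 1$. \qed

\end{document}
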